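\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Disproportionate ham sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many hyperplane cuts does it take to share $\R^d$ among $n$ agents, each with her own measure, who hold real demands $\alpha_1,\dots,\alpha_n$ summing to $1$? On the line, the number is linear in $n$ by a theorem of Crew, Narayanan and Spirkl. In high dimension, repeated ham sandwich cuts meet equal demands with $\log_2 n$ hyperplanes when $n$ is a power of two. We show that the answer for general demands lies strictly in between: in high dimension, $\sqrt{2n}+O(\log(1/\min_i\alpha_i))$ hyperplanes always suffice, and $\sqrt{2n}-1$ are necessary for almost all demands. Up to a factor of $O(\log(1/\min_i\alpha_i))$, we also determine the answer for almost all demands in every dimension, where it is $\sqrt n+n/d$, as well as the degree needed to cut along a single algebraic hypersurface, which is $n^{1/d}$.
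\end{abstract}

\maketitle

\section{Introduction}
In the cake-cutting problem, which goes back to Steinhaus~\cite{steinhaus}, a cake is shared among $n\ge2$ agents who value it according to non-atomic probability measures $\mu_1,\dots,\mu_n$. If the agents hold positive \emph{demands} $\alpha=(\alpha_1,\dots,\alpha_n)$ summing to $1$, then a \emph{disproportionate division} is a partition of the cake into sets $X_1,\dots,X_n$ such that $\mu_i(X_i)\ge\alpha_i$ for every $i$. Measurable divisions of this kind always exist~\cite{dubspan}, and one would like to know how few cuts they require.

When the cake is an interval, the order of magnitude is known. Segal-Halevi~\cite{halevi} used a theorem of Stromquist and Woodall~\cite{sw} to bound the number of cuts by $O(n\log n)$, and showed that $2n-2$ cuts may be needed. Crew, Narayanan and Spirkl~\cite{cns} then proved that $3n-4$ cuts are always enough.

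Here, the cake is $\R^d$ and the measures are \emph{masses}, meaning absolutely continuous probability measures. We cut along hyperplanes and hand each cell of the resulting arrangement to one agent. Let $h_d(\alpha)$ be the least number of hyperplanes with which any $n$ masses on $\R^d$ have a disproportionate division for the demands $\alpha$. Using parallel cuts, the theorem of~\cite{cns} gives $h_d(\alpha)\le 3n-4$.

For equal demands, extra dimensions help enormously. If $d\ge n$ and $n$ is a power of two, then $\log_2 n$ successive ham sandwich cuts~\cite{stonetukey} do the job; see Lemma~\ref{round} below. Many more results about equal shares are known, such as the common generalisation of the ham sandwich and necklace splitting theorems due to Blagojevi\'c and Sober\'on~\cite{thieves}; the survey~\cite{survey} describes this area. These results rest on symmetry, which arbitrary real demands do not provide. Indeed, the ham sandwich theorem is false for unequal ratios, and its uneven variants~\cite{bhj,breuer} require some form of separation between the measures. We know of no earlier sublinear bound on $h_d(\alpha)$ for generic demands in any dimension.

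Our main result is the following ham sandwich theorem for unequal demands. Throughout, $\delta=\min_i\alpha_i$ is the smallest demand, and logarithms are to base $2$.

\begin{theorem}\label{mainthm}
There is an absolute constant $C$ such that for all $n\ge2$, all $d\ge Cn^3$ and all demands $\alpha$, we have
\[h_d(\alpha)\le\sqrt{2n}+C\log(1/\delta).\]
\end{theorem}

The leading term is best possible, including the constant. In the next statement, `almost all' refers to Lebesgue measure on the simplex of demands.

\begin{theorem}\label{lowerthm}
For all $n\ge2$ and $d\ge1$, and almost all demands $\alpha$, we have
\[h_d(\alpha)\ge\max\bigl\{\sqrt{2n}-1,\ (n-1)/d\bigr\}.\]
\end{theorem}

Thus, in high dimension, $h_d(\alpha)=(1+o(1))\sqrt{2n}$ for almost all demands with $\delta\ge2^{-o(\sqrt n)}$. A uniformly random demand vector has $\delta\ge n^{-3}$ with probability at least $1-1/n$, and so typically needs $\sqrt{2n}+O(\log n)$ cuts. In particular, an arbitrarily small perturbation of equal demands can raise the number of cuts from $\log n$ to about $\sqrt{2n}$.

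Our method also works in low dimensions, where it matches Theorem~\ref{lowerthm} up to a logarithmic factor.

\begin{theorem}\label{alldim}
There is an absolute constant $C$ such that for all $n\ge2$, all $d\ge1$ and all demands $\alpha$, we have
\[h_d(\alpha)\le C\bigl(\sqrt n+\lceil n/d\rceil\log(1/\delta)\bigr).\]
\end{theorem}

Hence, for polynomially small demands, the order of magnitude $\sqrt n$ is reached as soon as $d\ge\sqrt n\log n$. In a fixed dimension, one does much better with curved cuts. Call the connected components of $\{P\neq0\}$ the \emph{cells} of a non-zero real polynomial $P$. Let $a_d(\alpha)$ be the least $D$ such that any $n$ masses on $\R^d$ have a disproportionate division into unions of cells of a polynomial of degree at most $D$. We prove a disproportionate counterpart of the polynomial partitioning theorem of Guth and Katz~\cite{gk}.

\begin{theorem}\label{algthm}
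For each $d\ge1$, there are constants $c_d,C_d>0$ such that for all $n\ge2$ and all demands $\alpha$, we have
\[c_d\,n^{1/d}\le a_d(\alpha)\le C_d\,n^{1/d}\log(1/\delta).\]
\end{theorem}

All three upper bounds are independent of the measures and of the arithmetic nature of the demands. Unlike the bound of~\cite{cns}, however, they depend on the smallest demand, and we have not been able to remove this dependence. They also give nothing new on the line.

The upper bounds are proved in Section~\ref{s:proof}. Section~\ref{s:conc} contains the lower bounds and an open problem.

\section{Proofs of the main results}\label{s:proof}
We write $[n]=\{1,\dots,n\}$, and we ignore sets of Lebesgue measure zero. To treat both kinds of cuts at once, we work in one of two models. In the \emph{linear model}, the \emph{admissible} polynomials are the products of non-zero affine functions; in the \emph{algebraic model}, all non-zero polynomials are admissible. A polynomial \emph{carries} a function if the function is constant on each of its cells. The \emph{cost} of a collection of functions is the least degree of an admissible polynomial carrying them all, and the cost of a partition is that of its indicator functions. Cost is subadditive, since we may multiply polynomials. We set
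\[\beta=2\Bigl\lceil\frac{n+1}{d+1}\Bigr\rceil-1\quad\text{or}\quad\beta=\bigl\lceil d\,n^{1/d}\bigr\rceil\]
in the linear and the algebraic model respectively. In the linear model, $\beta\le2\lceil n/d\rceil$, and $\beta=1$ if $d\ge n$.

The plan is as follows. Bisections allow us to realise any fractional allocation with dyadic values, at a cost of $\beta$ for each binary digit. This meets the demands up to small errors. To correct the errors, we need a family of cuts with $n-1$ effective real parameters, which we call a knife; for Theorem~\ref{mainthm}, the parameters are the pairwise angles between about $\sqrt{2n}$ hyperplanes. Such a knife can satisfy $n-1$ of the agents exactly, but the last agent pays for the corrections according to her own measure, and may end up short. We have no way of bounding her loss in advance. Instead, we look at the position of the knife at which she disagrees most with another agent, and let these two agents trade along that cut. If the corrections are made with a much smaller weight than the trade, then her gain exceeds her loss, however small or large the disagreement may be. As a bonus, we shall only need to construct a knife for a single measure.

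We begin with bisections. The first lemma is a signed form of results of Stone and Tukey~\cite{stonetukey} and of Blagojevi\'c and Sober\'on~\cite{thieves}, and we include the short proof.

\begin{lemma}\label{bisect}
Given finite, absolutely continuous signed measures $\nu_1,\dots,\nu_n$ on $\R^d$, there is a function $\sigma\colon\R^d\to\{-1,1\}$ of cost at most $\beta$ with $\int\sigma\,d\nu_i=0$ for all $i\in[n]$.
\end{lemma}
\begin{proof}
By the Borsuk--Ulam theorem, it is enough to find functions $\sigma_z$ of cost at most $\beta$, indexed by a sphere of dimension at least $n$, such that $\sigma_{-z}=-\sigma_z$, and $\sigma_{z_l}\to\sigma_z$ almost everywhere whenever $z_l\to z$. In the algebraic model, take the signs of the polynomials in the unit sphere of the space of polynomials of degree at most $\beta$. This space has dimension $\binom{\beta+d}{d}\ge(1+\beta/d)^d>n$.

In the linear model, let $k=\lceil(n+1)/(d+1)\rceil$. Given a unit vector $z=(z_1,\dots,z_k)$ in $(\R^{d+1})^k$, use $k-1$ hyperplanes orthogonal to the first axis to cut $\R^d$ into consecutive slabs of standard Gaussian measure $|z_1|^2,\dots,|z_k|^2$. On the $a$th slab, set $\sigma_z(x)=\sgn(z_a\cdot(1,x))$. This uses at most $2k-1$ hyperplanes.
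\end{proof}

A \emph{fractional allocation} is a tuple of non-negative functions $g_1,\dots,g_n$ on $\R^d$ that sum to $1$. We round these one digit at a time, as Lov\'asz, Spencer and Vesztergombi~\cite{lsv} do for linear discrepancy.

\begin{lemma}\label{round}
Let $\mu_1,\dots,\mu_n$ be masses, and let $g_1,\dots,g_n$ be a fractional allocation of cost at most $K$ whose values are multiples of $2^{-j}$. Then there is a partition $X_1,\dots,X_n$ of cost at most $K+j\beta$ with $\mu_i(X_i)=\int g_i\,d\mu_i$ for all $i\in[n]$.
\end{lemma}
\begin{proof}
We use induction on $j$; there is nothing to prove if $j=0$. If $j\ge1$, then at each point $x$, the integer $2^jg_i(x)$ is odd for an even number of indices $i$. Let $\eps_i(x)$ be alternately $1$ and $-1$ along these indices, and $0$ for the others, so that $\sum_i\eps_i=0$. Apply Lemma~\ref{bisect} to the signed measures $\eps_i\mu_i$ to obtain $\sigma$, and set $g_i'=g_i+2^{-j}\eps_i\sigma$. This is a fractional allocation of cost at most $K+\beta$, its values are multiples of $2^{-(j-1)}$, and $\int g_i'\,d\mu_i=\int g_i\,d\mu_i$ for all $i$.
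\end{proof}

Next, we define knives. Let $\lambda$ be a mass, and let $\eta$ be a power of $1/2$. A \emph{$(K,\eta)$-knife for $\lambda$ with $m$ blades} consists of a compact metric space $B$ and, for each $s\in B$, functions $w_1^s,\dots,w_m^s\colon\R^d\to[-1,1]$ whose values are multiples of $\eta$, with the following properties.
\begin{itemize}
\item[(K1)] The map $s\mapsto\int w_i^s\,d\mu$ is continuous for each $i\in[m]$ and each mass $\mu$.
\item[(K2)] For all $s,s'\in B$ and $i\in[m]$, the collection $w_1^s,\dots,w_m^s,w_i^{s'}$ has cost at most $K$.
\item[(K3)] If $F\colon B\to\R^m$ is continuous and $|F_i(s)-\int w_i^s\,d\lambda|\le2\eta$ for all $i\in[m]$ and $s\in B$, then $F$ has a zero.
\end{itemize}

The following lemma carries out the trade described above. That a disagreement between two agents can be turned into a surplus is an old observation~\cite{dubspan}; the point here is to choose the disagreement so that it dominates all the errors.

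\begin{lemma}\label{trade}
Let $\mu_1,\dots,\mu_n$ be masses, and suppose that there is a $(K,\eta)$-knife for $\mu_n$ with $n-1$ blades. Then for any demands $\alpha$, there is a disproportionate division of cost at most $K+\beta\log(16/(\delta^2\eta))$.
\end{lemma}
\begin{proof}
Choose $\tau\in(\delta/8,\delta/4]$ and $\kappa\in(\tau/(2n),\tau/n]$ to be powers of $1/2$, and let $\rho=\kappa\eta$. Since $n\le1/\delta$, we have $\rho\ge\delta^2\eta/16$. Define
\[\Delta=\max_{i\in[n-1]}\ \max_{s\in B}\ \Bigl|\int w_i^s\,d(\mu_i-\mu_n)\Bigr|.\]
By (K1), this maximum is attained, say at $i=k$ and $s=s'$. Let $t_k=\pm\tau w_k^{s'}$, with the sign chosen so that $\int t_k\,d(\mu_k-\mu_n)=\tau\Delta$, and let $t_i=0$ for all other $i\in[n-1]$. For each $i\in[n-1]$, let $b_i$ be the multiple of $\rho$ for which
\[e_i=b_i+\int t_i\,d\mu_i-\alpha_i\]
lies in $[0,\rho)$.

We shall define functions $g_1,\dots,g_{n-1}$ and put $g_n=1-\sum_{i<n}g_i$, so that
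\begin{equation}\label{last}
\int g_n\,d\mu_n=1-\sum_{i<n}\int g_i\,d\mu_i+\sum_{i<n}\int g_i\,d(\mu_i-\mu_n).
\end{equation}

Suppose first that $\Delta>\eta$. We set $g_i=b_i+t_i$ for $i<n$. Then $\int g_i\,d\mu_i=\alpha_i+e_i\ge\alpha_i$ for $i<n$, and~\eqref{last} gives
\[\int g_n\,d\mu_n\ge\alpha_n-n\rho+\tau\Delta\ge\alpha_n,\]
because $n\rho=n\kappa\eta\le\tau\eta$.

Suppose next that $\Delta\le\eta$. The function $F_i(s)=\int w_i^s\,d\mu_i+e_i/\kappa$ is continuous, and it differs from $\int w_i^s\,d\mu_n$ by at most $\Delta+\eta\le2\eta$. By (K3), there is an $s\in B$ at which $F_1,\dots,F_{n-1}$ all vanish. We set $g_i=b_i+t_i+\kappa w_i^s$ for $i<n$. Then $\int g_i\,d\mu_i=\alpha_i$ for $i<n$, and~\eqref{last} gives
\[\int g_n\,d\mu_n=\alpha_n+\tau\Delta+\kappa\sum_{i<n}\int w_i^s\,d(\mu_i-\mu_n)\ge\alpha_n+(\tau-n\kappa)\Delta\ge\alpha_n.\]

In both cases, we have the pointwise bounds $|g_k-\alpha_k|\le\rho+\kappa+2\tau$, and $|g_i-\alpha_i|\le\rho+\kappa$ for all other $i<n$. Consequently,
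\[|g_i-\alpha_i|\le n(\rho+\kappa)+2\tau\le4\tau\le\delta\]
for every $i\in[n]$, including $i=n$. The functions $g_1,\dots,g_n$ are therefore non-negative, and form a fractional allocation. Their values are multiples of $\rho$, and their cost is at most $K$ by (K2). Lemma~\ref{round} finishes the proof.
\end{proof}

It remains to build knives. We first place the mass in radial isotropic position. The next lemma is well known, see Forster~\cite{forster} and Klartag~\cite{klartag}, and we again supply a proof.

\begin{lemma}\label{iso}
Let $\lambda$ be a mass, and let $V$ be an $N$-dimensional space of polynomials that contains the constants. Then $V$ has a basis $p=(p_1,\dots,p_N)$ such that the map $\theta=p/|p|$ from $\R^d$ to the unit sphere of $\R^N$ satisfies
\begin{equation}\label{isoeq}
\int(u\cdot\theta)^2\,d\lambda=\frac{|u|^2}{N}\quad\text{for all }u\in\R^N.
\end{equation}
\end{lemma}
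\begin{proof}
Start with any basis $p$. Note that $p$ vanishes nowhere, and that $e\cdot\theta\ne0$ almost everywhere for each unit vector $e$. By compactness, there is a $\xi\in(0,1)$ such that $\lambda(|e\cdot\theta|<\xi)\le1/(2N)$ for all unit vectors $e$.

Consider a matrix $A$ of determinant $1$ with largest singular value $t\ge1$. We have $|A\theta|\ge t^{-(N-1)}$, and also $|A\theta|\ge t|e\cdot\theta|$ for some unit vector $e$. Writing $q=\lambda(|e\cdot\theta|<\xi)$, we obtain
\[\int\log|A\theta|\,d\lambda\ge(1-q)\log(t\xi)-q(N-1)\log t\ge\tfrac12\log t+\log\xi.\]
The left-hand side thus attains a minimum over all such $A$. After replacing $p$ by $Ap$, we may assume that the minimum is attained at the identity. Differentiating along $\exp(yT)$ at $y=0$ shows that $\int\theta\cdot T\theta\,d\lambda=0$ for every symmetric matrix $T$ of trace zero. Hence $\int\theta\theta^{T}d\lambda$ is a multiple of the identity, and its trace is $1$.
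\end{proof}

Observe that $\sgn(u\cdot\theta)$ is the sign of the non-zero polynomial $u\cdot p$ whenever $u\ne0$. By dominated convergence, finite products of such signs have integrals, against any finite absolutely continuous signed measure, that vary continuously with the non-zero vectors $u$ involved. This will give (K1) in both of our constructions.

The first construction extracts one parameter from each pair of hyperplanes. It relies on the fact that random projections of $\theta$ look Gaussian, in the spirit of~\cite{klartag}.

\begin{lemma}\label{angles}
There is an absolute constant $C$ such that the following holds in the linear model. If $r\ge2$, $d\ge Cr^6$ and $1\le m\le\binom r2$, then every mass $\lambda$ on $\R^d$ has an $(r+2,\eta)$-knife with $m$ blades for some $\eta\ge1/(40r)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{iso} to the space of affine functions, so that $N=d+1$. Let $\eps=1/(100r)$, let $G$ be an $r\times N$ matrix of independent standard Gaussians, and let $Y=G\theta$. We claim that, with positive probability,
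\begin{equation}\label{gauss}
\Bigl|\int\sgn(v\cdot Y)\sgn(v'\cdot Y)\,d\lambda-\frac2\pi\arcsin(v\cdot v')\Bigr|\le13\eps
\end{equation}
for all unit vectors $v,v'\in\R^r$.

To see this, set $\psi(t)=\max\{-1,\min\{1,t/\eps\}\}$ and $\chi(t)=\max\{0,\min\{1,2-|t|/\eps\}\}$. These functions are $(1/\eps)$-Lipschitz, and $|\sgn-\psi|\le\chi$. Define
\[I(v,v')=\int\psi(v\cdot Y)\psi(v'\cdot Y)\,d\lambda\quad\text{and}\quad J(v)=\int\chi(v\cdot Y)\,d\lambda.\]
For each fixed $x$, the vector $Y(x)$ is a standard Gaussian in $\R^r$, so the expectation of $\sgn(v\cdot Y(x))\sgn(v'\cdot Y(x))$ is $(2/\pi)\arcsin(v\cdot v')$. As the standard normal density is at most $1/2$, it follows that
\[\Bigl|\E I(v,v')-\frac2\pi\arcsin(v\cdot v')\Bigr|\le2\eps\quad\text{and}\quad\E J(v)\le2\eps.\]
Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. By~\eqref{isoeq}, for any $r\times N$ matrix $H$ and any $v\in\R^r$,
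\begin{equation}\label{lip}
\int|v\cdot H\theta|\,d\lambda\le\frac{|v|\,\|H\|_2}{\sqrt N}.
\end{equation}
Hence, for fixed $v$ and $v'$, both $I$ and $J$ are $2/(\eps\sqrt N)$-Lipschitz functions of $G$. By Gaussian concentration, each deviates from its mean by more than $\eps$ with probability at most $2\exp(-\eps^4N/8)$.

Let $\gamma=\eps^2/(2\sqrt r)$, and fix a $\gamma$-net of the unit sphere of $\R^r$ with at most $(3/\gamma)^r$ points. If $C$ is large enough, then a union bound shows that, with probability at least $1/2$, no such deviation occurs for any $v,v'$ in the net. By Markov's inequality, $\|G\|_2\le2\sqrt{rN}$ with probability at least $3/4$. When both events occur, \eqref{lip} shows that moving one of $v$ and $v'$ by at most $\gamma$ changes $I$ and $J$ by at most $\eps$. We then have $J(v)\le4\eps$ and $|I(v,v')-(2/\pi)\arcsin(v\cdot v')|\le5\eps$ for all unit vectors $v$ and $v'$. The integral in~\eqref{gauss} differs from $I(v,v')$ by at most $J(v)+J(v')$, so the claim follows.

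Fix a matrix $G$ of rank $r$ that satisfies~\eqref{gauss}. Index the blades by $m$ distinct pairs $\{a,b\}\subset[r]$, and let $B=[-1/(2r),1/(2r)]^m$. For $s\in B$, let $S$ be the symmetric $r\times r$ matrix with ones on the diagonal, the entries $s_{ab}$ at the chosen pairs, and zeros elsewhere. This matrix is diagonally dominant, and hence positive definite. The rows $v_1(s),\dots,v_r(s)$ of $S^{1/2}$ are unit vectors that depend continuously on $s$, and $v_a(s)\cdot v_b(s)=s_{ab}$ for each chosen pair. We define
\[w_{ab}^s=\sgn(v_a(s)\cdot Y)\sgn(v_b(s)\cdot Y),\]
and take $\eta\in(1/(40r),1/(20r)]$ to be a power of $1/2$.

Property (K1) holds by the observation above. For (K2), all the blades at $s$ are carried by $r$ hyperplanes, and one further blade needs two more. Finally, on the face of $B$ where $s_{ab}=\pm1/(2r)$, the estimate~\eqref{gauss} gives
\[\pm\int w_{ab}^s\,d\lambda\ge\frac1{\pi r}-13\eps>2\eta.\]
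Therefore, if $F$ is as in (K3), then each coordinate of $F$ has opposite signs on the corresponding pair of opposite faces, and $F$ has a zero by the Poincar\'e--Miranda theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $r=\lceil\sqrt{2n}\rceil+1$, so that $\binom r2\ge n-1$ and $r^6=O(n^3)$. By Lemma~\ref{angles}, the mass $\mu_n$ has an $(r+2,\eta)$-knife with $n-1$ blades, where $1/\eta=O(\sqrt n)$. Since $\beta=1$ and $n\le1/\delta$, Lemma~\ref{trade} yields a disproportionate division with $\sqrt{2n}+O(\log(1/\delta))$ hyperplanes.
\end{proof}

Our second construction loses a constant factor, but works in all dimensions and in both models. It extracts a linear number of parameters from each cut, provided that we have some auxiliary cuts that locate $\theta$ approximately. We shall use Milman's form of Dvoretzky's theorem~\cite{ms}: there is an absolute constant $c>0$ such that if a norm on $\R^N$ satisfies $\|u\|\le L|u|$ for all $u$ and has mean $M$ on the unit sphere, then $\|u\|\ge M|u|/2$ on some subspace of dimension at least $c(M/L)^2N$.

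\begin{lemma}\label{general}
There are absolute constants $c_0,\eps_0>0$ such that the following holds. Let $\lambda$, $V$, $N\ge2$ and $\theta$ be as in Lemma~\ref{iso}, and suppose that the non-zero members of $V$ are admissible and have degree at most $D$. Suppose also that an admissible polynomial $P$ carries a function $\omega\colon\R^d\to\R^N$ with $\int|\omega-\theta|^2\,d\lambda\le\eps_0$. Then for every $m\ge1$, there is a $(K,\eta)$-knife for $\lambda$ with $m$ blades, where
\[K=\deg P+D\Bigl(\Bigl\lceil\frac{m}{c_0N}\Bigr\rceil+1\Bigr)\quad\text{and}\quad\eta\ge\frac1{40N}.\]
\end{lemma}
\begin{proof}
Replace $\omega$ on each cell of $P$ by the $\lambda$-average of $\theta$ over that cell, or by $0$ if the cell is $\lambda$-null. This does not increase $\int|\omega-\theta|^2\,d\lambda$, and ensures that $|\omega|\le1$.

Consider the norm $\|u\|=\int|u\cdot\theta|\,d\lambda$ on $\R^N$. By~\eqref{isoeq}, we have $\|u\|\le|u|/\sqrt N$. Its mean on the unit sphere equals the mean of $|u_1|$, which is at least $\sqrt{2/(\pi N)}$. By Milman's theorem, there are an absolute constant $c_0>0$ and a subspace $U_0$ of dimension $k\ge2c_0N$ on which $\|u\|\ge|u|/(3\sqrt N)$. We take $\eps_0=c_0/36$.

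The quadratic form $Q(u)=\int(u\cdot(\omega-\theta))^2\,d\lambda$ has trace at most $\eps_0$. Let $U\subset U_0$ be spanned by eigenvectors for the $b=\lceil k/2\rceil$ smallest eigenvalues of the restriction of $Q$ to $U_0$. Then $c_0N\le b<N$, and every unit vector $u\in U$ satisfies $Q(u)\le2\eps_0/k\le1/(36N)$. Hence,
\begin{equation}\label{outward}
\int(u\cdot\omega)\sgn(u\cdot\theta)\,d\lambda\ge\|u\|-\sqrt{Q(u)}\ge\frac1{6\sqrt N}
\end{equation}
for every unit vector $u\in U$.

Let $e_1,\dots,e_b$ be an orthonormal basis of $U$, and let $e_0$ be a unit vector orthogonal to $U$. Take $\eta\in(1/(40N),1/(20N)]$ to be a power of $1/2$, and let $\omega_l$ be $e_l\cdot\omega$ rounded towards zero to a multiple of $\eta$. Split the $m$ blades into $\lceil m/b\rceil$ blocks of size at most $b$. A block of size $b'$ has its own parameter $y$ in the closed unit ball of $\R^{b'}$, and its blades are the functions
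\[\omega_l\sgn(u(y)\cdot\theta)\quad\text{for }l\in[b'],\qquad\text{where }u(y)=\sum_{l=1}^{b'}y_le_l+\sqrt{1-|y|^2}\,e_0.\]
Let $B$ be the product of these balls. Property (K1) holds because $u(y)$ is never zero. For (K2), we need $P$, one member of $V$ for each block, and one more member of $V$ for the additional blade.

Let $F$ be as in (K3). If the parameter $y$ of some block has $|y|=1$, then~\eqref{outward} shows that the coordinates $F_1,\dots,F_{b'}$ of $F$ in this block satisfy
\begin{equation}\label{boundary}
\sum_ly_lF_l\ge\frac1{6\sqrt N}-3\eta\sum_l|y_l|\ge\frac1{6\sqrt N}-\frac{3}{20\sqrt N}>0.
\end{equation}
By Brouwer's theorem, there is an $s\in B$ that is the nearest point of $B$ to $s-F(s)$. In each block, either $F(s)$ vanishes, or $|y|=1$ and that block of $F(s)$ is a negative multiple of $y$. The second possibility contradicts~\eqref{boundary}, so $F(s)=0$.
\end{proof}

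\begin{proof}[Proof of Theorem~\ref{alldim}]
We work in the linear model with $\lambda=\mu_n$. Let $V$ consist of the affine functions of the first $\min\{d,\lceil\sqrt n\rceil\}$ coordinates, and let $N$, $p$ and $\theta$ be as in Lemma~\ref{iso}. We locate $\theta$ by means of an estimator familiar from one-bit compressed sensing~\cite{pv}. Let $z_1,\dots,z_M$ be independent standard Gaussian vectors in $\R^N$, where $M=\lceil\pi N/(2\eps_0)\rceil$, and set
\[\omega=\frac{\sqrt{\pi/2}}{M}\sum_{l=1}^M\sgn(z_l\cdot\theta)\,z_l.\]
For each $x$, we have $\E\,\omega(x)=\theta(x)$ and $\E|\omega(x)-\theta(x)|^2\le\pi N/(2M)\le\eps_0$. Hence, there is a choice of non-zero $z_1,\dots,z_M$ for which $\int|\omega-\theta|^2\,d\lambda\le\eps_0$. The function $\omega$ is carried by the product of the $M$ affine functions $z_l\cdot p$.

Lemma~\ref{general} now provides a $(K,\eta)$-knife for $\mu_n$ with $n-1$ blades, where $K=O(N+n/N)=O(\sqrt n+n/d)$ and $1/\eta=O(\sqrt n)$. As $\beta\le2\lceil n/d\rceil$, the result follows from Lemma~\ref{trade}.
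\end{proof}

For the last upper bound, we need a special case of a theorem of Barone and Basu~\cite{bb}: if $q$ and $P$ are non-zero polynomials on $\R^d$ of degrees at most $D$ and $E$ respectively, where $E\ge2D\ge2$, then the zero set of $q$ meets $O_d(DE^{d-1})$ cells of $P$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{algthm}]
We work in the algebraic model with $\lambda=\mu_n$. Let $V$ be the space of polynomials of degree at most $D=\beta$, so that $n<N=O_d(n)$, and let $p$ and $\theta$ be as in Lemma~\ref{iso}.

As in~\cite{gk}, we bisect repeatedly. For $l=0,1,\dots,L-1$, apply Lemma~\ref{bisect}, with $2^l$ in place of $n$, to the restrictions of $\lambda$ to the $2^l$ parts obtained so far. This produces a polynomial $P$, each of whose cells has $\lambda$-measure at most $2^{-L}$, of degree at most
\[\sum_{l<L}\bigl\lceil d\,2^{l/d}\bigr\rceil\le A\,2^{L/d},\]
where $A$ depends only on $d$. If $A\,2^{L/d}\ge2D$, then by the theorem of Barone and Basu, the cells of $P$ on which any given non-zero member of $V$ changes sign have total $\lambda$-measure $O_d(D\,2^{-L/d})$. We may therefore choose $L$ so that this measure is at most $\eps_0/\pi$, while $\deg P=O_d(D)$.

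Let $x$ have law $\lambda$, and let $x'$ be drawn from $\lambda$ conditioned on the cell of $P$ containing $x$. Let $\phi$ be the angle between $\theta(x)$ and $\theta(x')$, and let $z$ be an independent standard Gaussian vector in $\R^N$. Given $x$ and $x'$, the polynomial $z\cdot p$ has opposite signs at these two points with probability $\phi/\pi$. Given $z$, it has opposite signs at them with probability at most $\eps_0/\pi$. It follows that $\E\phi\le\eps_0$. If $\omega$ is the $\lambda$-average of $\theta$ on each cell of $P$, then
\[\int|\omega-\theta|^2\,d\lambda=\tfrac12\E|\theta(x)-\theta(x')|^2\le\E|\theta(x)-\theta(x')|\le\E\phi\le\eps_0.\]
Since $N>n$, Lemma~\ref{general} provides a $(K,\eta)$-knife for $\mu_n$ with $n-1$ blades, where $K=O_d(D)$ and $1/\eta=O_d(n)$. By Lemma~\ref{trade}, there is a disproportionate division of cost $O_d(n^{1/d}\log(1/\delta))$.
\end{proof}

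\section{Conclusion}\label{s:conc}
We still owe the reader the lower bounds. The one in Theorem~\ref{algthm} is immediate: each agent needs at least one cell, and a polynomial of degree $D\ge1$ on $\R^d$ has $O_d(D^d)$ cells~\cite{warren}. The bound for hyperplanes comes from a mass that can see nothing of an arrangement except its angles and its distances from the origin.

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
Let every $\mu_i$ be the standard Gaussian measure $\mu$. Since the demands sum to $1$, a disproportionate division must have $\mu(X_i)=\alpha_i$ for all $i$.

Consider $r$ hyperplanes $\{x:v_a\cdot x=t_a\}$, where $v_1,\dots,v_r$ are unit vectors. Since $\mu$ is invariant under orthogonal maps, we may assume that each $v_a$ lies in the span of the first $\min\{a,d\}$ coordinate vectors. Such arrangements are parametrised by a smooth manifold of dimension $\sum_{a=1}^r\min\{a,d\}$.

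Fix one of the finitely many ways of assigning the $2^r$ sign patterns to the agents. We obtain a map from our manifold to the simplex of demands that sends an arrangement to $(\mu(X_1),\dots,\mu(X_n))$. This map is locally Lipschitz. Indeed, changing $t_a$ by $\xi$ alters the corresponding half-space on a set of measure at most $|\xi|$, and turning $v_a$ through an angle $\phi$ alters it on a set of measure at most $\phi/\pi$. If the manifold has dimension less than $n-1$, then the image of the map is therefore null. Hence, for almost all $\alpha$, the number $r=h_d(\alpha)$ satisfies
\[n-1\le\sum_{a=1}^r\min\{a,d\}\le\min\{r(r+1)/2,\ rd\}.\]
As $n\ge2$, the inequality $r(r+1)/2\ge n-1$ implies that $r\ge\sqrt{2n}-1$.
\end{proof}

This lower bound measures the price of meeting the demands in full. If $d\ge n$ and each agent will settle for $(1-\eps)\alpha_i$, then we may round these numbers up to multiples of a power of $1/2$ close to $\eps/n$, and Lemma~\ref{round} alone shows that $O(\log(n/\eps))$ hyperplanes suffice. We also note that our theorems hold for chores, where one asks that $\mu_i(X_i)\le\alpha_i$ for all $i$: in the proof of Lemma~\ref{trade}, it is enough to reverse the trade and to round downwards.

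The main question left open concerns very small demands. In high dimension, our bounds are sublinear whenever $\delta\ge2^{-o(n)}$, but for demands that decay geometrically, we cannot improve on the order of magnitude obtained in~\cite{cns} with parallel cuts.

\begin{problem}
Is there an absolute constant $C$ such that $h_d(\alpha)\le C(\sqrt n+n/d)$ for all $n\ge2$, all $d\ge1$ and all demands $\alpha$?
\end{problem}

For $d=1$, the answer is yes by the theorem of Crew, Narayanan and Spirkl, and by Theorem~\ref{lowerthm}, such a bound would be optimal in every dimension. The obstacle to our approach is the trade in Lemma~\ref{trade}: it may involve any agent, and so its weight cannot exceed the smallest demand.

\end{document}
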